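\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pp}{\mathfrak{p}}

\title[Ramification of solutions]{The ramification of generalized power
series solutions of differential and $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cano and Fortuny Ayuso proved that the exponents of a generalized power series
solution of a differential or $q$-difference equation of order $n$ have rational
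rank at most $n$ modulo the support of the equation. We prove an integral form
of this theorem. If the equation has degree $d$, the product of the
characteristic factors of the solution, leaving out at most $n$ which come from
roots of the indicial polynomial, is at most $2^{n(n-1)/2}d^{n+1}$. The exponent
$n+1$ is optimal for every $n$, and the constant is asymptotically optimal for
$n\le 2$. Their convergence and completion theorems then extend from series of
maximal rational rank to all sufficiently ramified series.
\end{abstract}
\maketitle

\section{Introduction}

A Puiseux series which solves an algebraic equation of degree $d$ over
$\CC((x))$ has exponents with a common denominator at most $d$. Solutions of
differential equations can have irrational exponents, and can have arbitrarily
large denominators even when the equation is linear. Grigoriev and Singer
\cite{GS} showed that their exponents still generate a finitely generated group.
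Cano and Fortuny Ayuso \cite[Theorem 1]{CF} proved, for differential and
$q$-difference equations, that the rational rank of this group modulo the
support of the equation is at most the order $n$. Van der Hoeven
\cite[Corollary 8.38]{vdH} has a similar bound for transseries. The rational
rank does not see denominators, so these bounds say nothing about Puiseux
solutions of equations over $\CC((x))$. Here we bound the group itself.

Let $P=0$ be an equation of order $n$ and total degree $d$, let $\Gamma$ be a
group containing the exponents of its coefficients, and let
$s=\sum c_\mu x^\mu$ be a solution. The \emph{factor} $r(\mu)$ of an exponent
$\mu$ of $s$ is its order, possibly infinite, modulo $\Gamma$ and the smaller
exponents of $s$. The theorem of \cite{CF} says that at most $n$ factors are
infinite. Theorem~\ref{thm:main} below states that
\begin{equation}\label{eq:intro}
  \prod_{\mu\in\supp s\setminus E} r(\mu)\ \le\ 2^{n(n-1)/2}\,d^{\,n+1},
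\end{equation}
where $E$, which has at most $n$ elements, is given by the roots of the indicial
polynomial of the linearized equation. Hence $\Gamma$ and $E$ generate a
subgroup of explicitly bounded index in the group of all the exponents. For
$n=0$ this is the classical bound on denominators. The result holds for series
with any well-ordered support.

Neither the number $n$ of exceptions nor the exponent $n+1$ can be lowered. One
might expect the bound $d^{n+1}$ in \eqref{eq:intro}, but it is false: as
$d\to\infty$, the best bound is asymptotic to $d^2$ for $n=1$ and to $2d^3$ for
$n=2$, in agreement with \eqref{eq:intro}. For $n\geq3$ we do not determine the
best constant in front of $d^{n+1}$.

It is also proved in \cite{CF} that solutions of maximal rational rank converge,
and that admissible initial segments of maximal rational rank can be completed
to solutions. Theorems~\ref{thm:conv} and~\ref{thm:compl} show that large finite
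factors have the same effect as infinite ones. For instance, a Puiseux solution
of a first order polynomial equation of degree $d$ converges as soon as the
least common denominator of its exponents exceeds $d^2$.

The closest earlier results on denominators that we know of are those of Cano,
Fortuny Ayuso and Rib\'on on the local Poincar\'e problem \cite{CFR1,CFR2}. They
treat the equations $A(x,y)+B(x,y)y'=0$ and, in the differential and in most
$q$-difference cases, bound the product of all the characteristic factors but
the last by the height of the Newton polygon. For those equations their bound is
finer than ours. Inequality \eqref{eq:intro} applies to all orders and degrees.

The conjugates of $s$ give points on the hypersurface $P=0$ whose tangent
hyperplanes are almost parallel to each other and transverse to all the chords.
In Section~\ref{sec:count} we bound the size of such configurations. The
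induction by Jacobians is modelled on Khovanskii's use of Rolle's theorem
\cite{Kh}, with the Riemann--Hurwitz formula in the role of Rolle's theorem. As
in \cite{CF}, tangent vectors are produced by derivations which kill the
coefficients of the equation. Section~\ref{sec:main} contains
Theorems~\ref{thm:main} and~\ref{thm:conv}, Section~\ref{sec:newton} contains
Theorem~\ref{thm:compl}, and Section~\ref{sec:ex} gives the examples which prove
optimality.

\section{Notation and a Counting Result}\label{sec:count}

Let $K=\CC((x^{\RR}))$ be the field of series with well-ordered support in
$\RR$. We put $|a|=\exp(-\ord a)$ and use the maximum norm for vectors. The
field $K$ is complete and algebraically closed. The series with finitely many
exponents below each real number form a closed subfield $\Omega$.

The symbol $y'$ stands either for $x\,\dd y/\dd x$ or for $y(qx)$, where
$|q|\neq0,1$ and a logarithm of $q$ is fixed. (See Remark~\ref{rem:ddx} for
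$\dd/\dd x$.) Thus $(x^\mu)'=\delta_\mu x^\mu$ with $\delta_\mu=\mu$ or
$\delta_\mu=q^\mu$, and $\mu\mapsto\delta_\mu$ is injective. We write
$js=(s,s',\dots,s^{(n)})$, so that $s$ solves $P\in K[y_0,\dots,y_n]$ when
$P(js)=0$. Degrees are total degrees in $y_0,\dots,y_n$, and $\supp P$ is the
set of exponents which occur in the coefficients of $P$.

Set $B(n,1)=1$ and, for $d\geq2$,
\[
  B(n,d)=\sum_{c=1}^{n+1}d_1\cdots d_c,\qquad\text{where}\quad
  d_1=d,\quad d_{c+1}=\sum_{i=1}^{c}(d_i-1).
\]
Thus $B(0,d)=d$, $B(1,d)=d^2$ and $B(2,d)=2d^3-4d^2+3d$. Since
$d_c=2^{c-2}(d-2)+1$ for $c\geq2$, we have
\[
  B(n,d)\le d\prod_{c=2}^{n+1}(d_c+1)\le 2^{n(n-1)/2}d^{\,n+1}.
\]

\begin{definition}
Let $f=(f_1,\dots,f_c)$ be polynomials on $K^{n+1}$, let $k=n+1-c$, and let $t$
and $w=(w_1,\dots,w_k)$ be linear forms. A finite set $S$ of zeros of $f$ is
\emph{steep} if:
\begin{enumerate}
\item[(a)] at each $p\in S$ the forms $\dd f_1,\dots,\dd f_c,w_1,\dots,w_k$ are
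independent, and on $\ker \dd f(p)$ one has $t=\sum_i\xi_i(p)\,w_i$ with
$|\xi_i(p)|<1$;
\item[(b)] $|w(p-p')|\le|t(p-p')|$ for all $p,p'\in S$.
\end{enumerate}
\end{definition}

We say that (b) is \emph{strict} if the inequality is strict whenever
$w(p)\neq w(p')$. This can always be arranged by multiplying $t$ by
$x^{-\varepsilon}$, with $\varepsilon>0$ small. Conversely, if (b) is strict and
we only know that $|\xi_i(p)|\le1$, then $S$ is steep for $x^{\varepsilon}t$.

\begin{proposition}\label{prop:steep}
A steep set of zeros of one polynomial of degree at most $d$ on $K^{n+1}$ has at
most $B(n,d)$ points.
\end{proposition}

\subsection{A Rolle lemma for curves}
Let $\kappa$ be an algebraically closed field of characteristic zero, let
$L=\kappa((x^{\RR}))$, and let $C$ be a smooth affine curve over $L$, not
necessarily connected. We use the following standard facts about the Berkovich
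curve $C^{\mathrm{an}}$.

\begin{enumerate}
\item[(F1)] (The slope formula, see \cite{BPR}.) The directions at a point
$\zeta$ of type 2 are the points $\pp$ of a smooth projective curve $C_\zeta$
over $\kappa$. For a non-zero rational function $h$, the function $-\log|h|$ is
piecewise affine. If $|h|_\zeta=1$, its slope along $\pp$ is $\ord_\pp\bar h$,
where $\bar h$ is the residue of $h$ on $C_\zeta$. The number of zeros minus the
number of poles of $h$ in a connected wide open set $O$ is the sum of the inward
slopes at the ends of $O$.
\item[(F2)] (The Riemann--Hurwitz formula, see \cite{CTT,Bo}.) If $g$ is a
finite map of degree $e$ from such an $O$ onto an open disc then, the residue
characteristic being zero, $\dd g$ has $e-\chi(O)\geq e-1$ zeros in $O$. Here
$\chi(O)=2-2\,\mathrm{genus}(O)-\#\{\text{ends}\}$.
\end{enumerate}
Zeros of forms are counted with multiplicity.

Let $v,t$ be regular functions on $C$, with $v\colon C\to\mathbb{A}^1$ finite.
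For $\tau\in L$ and $\rho>0$, let $m(\tau,\rho)$ be the number of points
$\zeta\in C^{\mathrm{an}}$ which lie over the Gauss point of the disc
$|v|\le\rho$ and satisfy $|t-\tau|_\zeta<\rho$. As $\rho$ varies, the points
over these Gauss points form a graph with finitely many edges. So
$m(\tau,\cdot)$ is a step function with finitely many jumps. We denote its
one-sided limits by $m(\tau,\rho^\pm)$.

\begin{lemma}\label{lem:rolle}
Let $\tau_1,\dots,\tau_l\in L$ be at mutual distance $\rho$, and let
\[U=\{|v|=\rho,\ |t-\tau_1|\le\rho\}\subset C^{\mathrm{an}}.\]
Let $\omega_0,\dots,\omega_k$ be regular $1$-forms on $C$ whose $\kappa$-span
contains $\dd v$ and $\dd t$. Assume that
$|\omega_i/\dd v|\le\max(1,|\dd t/\dd v|)$ at the $L$-points of $U$ where
$\dd v\neq0$. Then, for $b$ in a dense Zariski open subset of $\kappa^{k+1}$,
the number of zeros of $\sum b_i\omega_i$ in $U$ is finite and at least
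\begin{equation}\label{eq:jump}
  \sum_{i=1}^{l}m(\tau_i,\rho^-)-m(\tau_1,\rho^+).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and $\tau_1=0$. Let $\partial U$ be the finite set
of points $\zeta\in U$ at which $\bar v$ and $\bar t$ are not both constant. For
such a point, let $U_\zeta\subset C_\zeta$ be the set where
$\bar v\neq0,\infty$ and $\bar t\neq\infty$. Put $g=t+\gamma v$, where
$\gamma\in\kappa$ is general; we shall exclude finitely many values. In
particular, $\bar g$ is non-constant on each $C_\zeta$.

We first show that $\dd g$ has at least as many zeros in $U$ as the forms
$\dd\bar g$ have in all the $U_\zeta$. The set $U\setminus\partial U$ is the
disjoint union of the open sets $\{|v-\alpha|<1,\ |t-\beta|<1\}$, with
$\alpha\in\kappa^*$ and $\beta\in\kappa$. Their connected components $O$ are
wide open, and their ends are exactly the directions $\pp\in U_\zeta$,
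$\zeta\in\partial U$. The function $g$ maps $O$ to the open unit disc centred at
$\beta+\gamma\alpha$, and sends every end to the boundary. Hence it is finite on
$O$, of degree $\sum e_\pp$, where $\pp$ runs over the ends of $O$ and $e_\pp$
is the ramification index of $\bar g$ at $\pp$. By (F2), $\dd g$ has at least
$\sum(e_\pp-1)$ zeros in $O$, as required.

Next we count the zeros of $\dd\bar g$. For $\zeta$ over the Gauss point of
$|v|\le1$, let $m_\zeta$ be the number of directions at $\zeta$ along which
$|v|$ decreases and $|t-\tau_i|<|v|$ for some, necessarily unique, $i$. Then
$\sum_\zeta m_\zeta=\sum_i m(\tau_i,1^-)$. Suppose that $m_\zeta\geq1$, so that
$\zeta\in\partial U$. There are two cases.

If $\bar t$ is not constant, then
$\ord_\pp(\bar t-\bar\tau_i)>\ord_\pp\bar v>0$ in each of these directions. So
$\dd\bar t/\dd\bar v$ is a non-zero function with at least $m_\zeta$ zeros. It
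takes the general value $-\gamma$ at no fewer than $m_\zeta$ points of
$U_\zeta$, and these are zeros of $\dd\bar g$.

If $\bar t$ is constant, then $\dd\bar g=\gamma\,\dd\bar v$. The form
$\dd\bar v/\bar v$ has at least $m_\zeta+1$ poles, hence at least $m_\zeta-1$
zeros, all in $U_\zeta$. Moreover $|t|\le1$ near $\zeta$, so an edge leaving
$\zeta$ along which $|v|$ increases contributes to $m(0,1^+)$. Thus this second
case occurs for at most $m(0,1^+)$ points $\zeta$.

It follows that the number of zeros of $\dd g$ in $U$ is at least
\eqref{eq:jump}. It remains to compare $\dd g$ with $\sum b_i\omega_i$. Let
$\zeta\in\partial U$. The assumed inequality holds at $\zeta$, by density of the
$L$-points in the affinoid $U$, and
$|\dd g/\dd v|_\zeta=\max(1,|\dd t/\dd v|_\zeta)$ for general $\gamma$. So the
functions $h_i=\omega_i/\dd g$ have residues on $C_\zeta$, and the span of these
residues contains $1$. For general $b$, the residue of $h=\sum b_ih_i$ is
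therefore non-zero and has no zero in the finite set
$C_\zeta\setminus U_\zeta$. By (F1), the number of zeros minus the number of
poles of $h$ in $U$ is
\[
  \sum_{\zeta\in\partial U}\sum_{\pp\in U_\zeta}\ord_\pp\bar h
  =-\sum_{\zeta\in\partial U}\sum_{\pp\notin U_\zeta}\ord_\pp\bar h\ \geq\ 0.
  \qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:steep}}
If $d=1$, condition (a) gives $|t(p-p')|<|w(p-p')|$ for $p\neq p'$, so
$\#S\le1$. Let $d\geq2$. We shall prove the following claim.

\smallskip
\emph{Let $c\le n$, and let $S$ be steep for polynomials of degrees at most
$d_1,\dots,d_c$. Then there is a set $S^*$, steep for some polynomials of
degrees at most $d_1,\dots,d_{c+1}$, with $\#S\le d_1\cdots d_c+\#S^*$.}
\smallskip

For $c=n+1$ a steep set consists of simple zeros, so it has at most
$d_1\cdots d_{n+1}$ points by B\'ezout's theorem. Hence the claim implies the
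proposition.

\smallskip\noindent\emph{Step 1: general position.}
By the implicit function theorem, a small change in the coefficients of $f$
moves each $p\in S$ slightly, with $w(p)$ fixed, and the set remains steep. We
may thus assume that $f$ is general among the systems of degrees
$d_1,\dots,d_c$. Then $\dd f$ has rank $c$ on $Z=\{f=0\}$, and
$w\colon Z\to\mathbb{A}^k$ is finite of degree $D=d_1\cdots d_c$ and \'etale
over each point of $w(S)$. We also assume that (b) is strict.

Let $J_0=\det(\dd f,w_1,\dots,w_k)$, and let $J_i$ be the same determinant with
$t$ in place of $w_i$. These are polynomials over $K$ of degree at most
$d_{c+1}$, and by Cramer's rule
\begin{equation}\label{eq:cramer}
  J_0\,t=\sum_{i=1}^kJ_i\,w_i\quad\text{on }\ker\dd f.
\end{equation}

\smallskip\noindent\emph{Step 2: generic curves.}
Let $u_2,\dots,u_k$ be indeterminates, let $u=(1,u_2,\dots,u_k)$, and let
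$\kappa$ be an algebraic closure of $\CC(u)$. As $\kappa$ is isomorphic to
$\CC$, the valued field $L=\kappa((x^\RR))$ is isomorphic to $K$. It is
therefore enough to construct $S^*$ over $L$. The derivations
$\partial_i=\partial/\partial u_i$, $2\le i\le k$, act on $L$ coefficientwise.
They vanish on $K$ and do not increase absolute values.

For $a\in w(S)$, let $C_a\subset Z_L$ be the preimage of the line $a+Lu$, and
let $v=w_1-a_1$, so that $w=a+vu$ on $C_a$. The curve $C_a$ is a level set of
the forms $w^*_i=w_i-u_iw_1$, $2\le i\le k$. If $z\in C_a(L)$, we may apply
$\partial_i$ to the equations $f(z)=0$ and $w(z)=a+v(z)u$. We find that
$\partial_iz\in\ker\dd f(z)$ and
\begin{equation}\label{eq:tangent}
  w_1(\partial_iz)=\partial_i(v(z)),\qquad
  w^*_i(\partial_iz)=v(z),\qquad w^*_l(\partial_iz)=0\quad(l\neq i).
\end{equation}
So $w^*$ is a submersion on $Z$ at the points of $C_a$ with $v\neq0$. By Step~1
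the same holds where $v=0$. Hence $C_a$ is a smooth complete intersection, and
$\dd v/J_0$ extends to a regular form without zeros on it. Put
$\omega_i=J_i\,\dd v/J_0$. Then $\omega_0=\dd v$ and, by \eqref{eq:cramer},
$\sum_{i\geq1}u_i\omega_i=\dd t$, where $u_1=1$.

Suppose that $|v(z)|=\rho$ and $|t(z)-\tau|\le\rho$ for some $\tau\in K$. Then
\begin{equation}\label{eq:cauchy}
  |w_1(\partial_iz)|\le\rho,\qquad
  |t(\partial_iz)|=|\partial_i(t(z)-\tau)|\le\rho .
\end{equation}
Put $J_u=\sum_{i\geq1}u_iJ_i$. Evaluating \eqref{eq:cramer} on $\partial_iz$
gives
\[J_0\,t(\partial_iz)=J_u\,w_1(\partial_iz)+J_i\,v(z).\]
Thus $|J_i|\le\max(|J_0|,|J_u|)$ at $z$ for $i\geq2$, and then also for $i=1$.
So the forms $\omega_i$ satisfy the hypotheses of Lemma~\ref{lem:rolle} whenever
$\tau_1\in K$.

\smallskip\noindent\emph{Step 3: change of centre.}
Let $m_a$ be the function $m$ of the curve $C_a$. We claim that
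\begin{equation}\label{eq:centre}
  m_a(\tau,\rho)=m_{a'}(\tau,\rho)\qquad\text{if }\tau\in K\text{ and }|a-a'|<\rho.
\end{equation}
Write $\rho=|x^\alpha|$. Let $\theta$ be a new indeterminate, $\kappa'$ an
algebraic closure of $\kappa(\theta)$, and $L'=\kappa'((x^\RR))$. The element
$v=\theta x^\alpha$ induces the Gauss norm of radius $\rho$ on $L(v)$. The
completion of $L(v)$ has a divisible value group and residue field
$\kappa(\theta)$ of characteristic zero. Its absolute Galois group is therefore
$G=\mathrm{Gal}(\kappa'/\kappa(\theta))$, acting coefficientwise. Consequently,
with $W=\theta u$, the number $m_a(\tau,\rho)$ counts the $G$-orbits in
\[
  \Xi_a=\{z\in Z(L'):\ w(z)=a+x^\alpha W,\ |t(z)-\tau|<\rho\}.
\]
The coordinates of $W$ form a transcendence basis of $\kappa'$ over $\CC$ which
is fixed by $G$. So the derivations $\partial/\partial W_i$ commute with $G$.
Let $\epsilon=x^{-\alpha}(a'-a)\in K^k$. Since $|\epsilon|<1$, the series
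$\exp(\sum\epsilon_i\,\partial/\partial W_i)$ defines an isometric automorphism
of $L'$. It fixes $K$, commutes with $G$ and sends $W$ to $W+\epsilon$. It
therefore maps $\Xi_a$ onto $\Xi_{a'}$, which proves \eqref{eq:centre}.

\smallskip\noindent\emph{Step 4: the count.}
Let
\[M(\rho)=\sum_p m_{w(p)}(t(p),\rho),\]
where $p$ runs over representatives of the classes of $S$ for the relation
$|t(p-p')|<\rho$. By (b) and \eqref{eq:centre}, the choice of representatives
does not matter. The function $M$ is a step function with finitely many jumps.
For large $\rho$ there is one class, so $M(\rho)\le D$. For small $\rho$, the
points of a class have the same $t$ and the same $w$. Each of them is a point of
$C_{w(p)}$ at which $v$ is a local coordinate and $|\dd t/\dd v|<1$, by (a). The
branches through these points show that $M(\rho)\geq\#S$.

Let $\rho$ be a jump of $M$, and let $A$ be a class of $S$ for the relation
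$|t(p-p')|\le\rho$. Choose $p_A\in A$. Let
$\tau_1=t(p_A),\tau_2,\dots,\tau_l$ be the values of $t$ at representatives of
the classes of $A$ for $|t(p-p')|<\rho$. Let $U(A,\rho)$ be the set $U$ of
Lemma~\ref{lem:rolle} on the curve $C_{w(p_A)}$. As (b) is strict,
$|w(p-p_A)|<\rho$ for all $p\in A$. By \eqref{eq:centre}, the contribution of
$A$ to $M(\rho^-)-M(\rho^+)$ is then the number \eqref{eq:jump} for this one
curve.

Since $\CC^{k+1}$ is Zariski dense in $\kappa^{k+1}$, there is $b\in\CC^{k+1}$
for which Lemma~\ref{lem:rolle} applies to all these pairs $(A,\rho)$. The
polynomial $J=\sum b_iJ_i$ has coefficients in $K$, and has in total at least
$\#S-D$ zeros on the sets $U(A,\rho)$. For small $\eta\in K^*$, each zero splits
into as many simple zeros of $J-\eta$, in the same set, as its multiplicity. Let
$S^*$ be the set of these simple zeros.

\smallskip\noindent\emph{Step 5: $S^*$ is steep.}
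Choose $\gamma\in\CC^*$ such that $t^*=t+\gamma w_1$ satisfies
\[|t^*(z-z')|=\max(|t(z-z')|,|w_1(z-z')|)\quad\text{for all }z,z'\in S^*.\]
We use the polynomials $(f,J-\eta)$ and the forms $t^*,w^*$. Let
$z\in S^*\cap U(A,\rho)$. Because $z$ is a simple zero, $\dd f,\dd J,w^*$ are
independent at $z$. Because $J-\eta$ has coefficients in $K$, the vectors
$\partial_iz$ lie in $\ker(\dd f,\dd J)$, and by \eqref{eq:tangent} they form a
basis of it. The coefficients in (a) are $t^*(\partial_iz)/v(z)$, which have
absolute value at most $1$ by \eqref{eq:cauchy}.

Two points of the same $U(A,\rho)$ have the same $w^*$. Let $z\in U(A,\rho)$ and
$z'\in U(A',\rho')$ come from different pairs, with $\rho'\le\rho$, and put
$\Delta=|t(p_A-p_{A'})|$. Then
\[|w^*(z-z')|\le|w(p_A-p_{A'})|<\max(\Delta,\rho).\]
If $\Delta>\rho$, then $|t(z-z')|=\Delta$. If $\Delta\le\rho$, then $\rho'<\rho$
because the pairs are different, and so $|w_1(z-z')|=\rho$. In both cases
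$|w^*(z-z')|<|t^*(z-z')|$. In particular $z\neq z'$, so $\#S^*\geq\#S-D$. Also
(b) is strict, so $S^*$ is steep after rescaling $t^*$. This proves the claim.
\qed

\section{Solutions and Characteristic Factors}\label{sec:main}

From now on, $P\in K[y_0,\dots,y_n]$ is non-zero of degree at most $d$, and
$\Gamma$ is a subgroup of $\RR$ containing $\supp P$. Let $s$ be a series, or a
vector of series, and let $\mu\in\supp s$. We denote by $\Gamma_\mu$ the group
generated by $\Gamma$ and the exponents of $s$ smaller than $\mu$. The factor
$r(\mu)\in\{1,2,\dots,\infty\}$ is the order of $\mu$ in $\RR/\Gamma_\mu$. For a
Puiseux series and $\Gamma=\ZZ$, the factors greater than $1$ are the
characteristic factors of \cite{CFR2}.

If $P(p)=0$ and $\dd P(p)\neq0$, we write $\dd P(p)=x^\lambda(\ell+\cdots)$,
where $\ell\neq0$ is a linear form over $\CC$ and the dots have positive order.
We call $\ell$ the \emph{leading form} of $P$ at $p$. When $p=js$, the
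\emph{indicial polynomial} of the solution $s$ is
\[I(T)=\ell(1,T,\dots,T^n).\]
It is non-zero and has degree at most $n$. If $s$ is a solution with
$\dd P(js)=0$, some iterated partial derivative of $P$ vanishes at $js$ and has
non-zero differential there. In that case we define $I$ using any such
derivative.

\begin{theorem}\label{thm:main}
Let $s\in K$ be a solution of $P=0$, with indicial polynomial $I$. Then
\[
  \prod_{\substack{\mu\in\supp s\\ I(\delta_\mu)\neq0}}r(\mu)
  \ \le\ B(n,d)\ \le\ 2^{n(n-1)/2}\,d^{\,n+1}.
\]
\end{theorem}

\begin{corollary}\label{cor:index}
There is a set $E\subset\supp s$ with at most $n$ elements such that
$\Gamma+\ZZ E$ has index at most $B(n,d)$ in $\Gamma+\ZZ\supp s$.
\end{corollary}

Tensoring with $\QQ$ gives the bound of \cite{CF} for the rational rank.

We say that a series $s$ is \emph{fully ramified} (relative to $n$, $d$ and
$\Gamma$) if $\prod_{\mu\in\supp s\setminus E}r(\mu)>B(n,d)$ for every set $E$
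with fewer than $n$ elements. This holds if $n$ of the factors exceed $B(n,d)$.
In particular it holds if $\supp s$ has rational rank $n$ modulo $\Gamma$, since
then $n$ factors are infinite.

\begin{theorem}\label{thm:conv}
Let $P\in\CC[x,y_0,\dots,y_n]$. Every fully ramified solution $s\in\Omega$ of
$P=0$ converges on the sectors with vertex $0$, opening less than $2\pi$ and
small enough radius.
\end{theorem}

These results rest on a statement about arbitrary points of the hypersurface
$P=0$, which we shall need again in Section~\ref{sec:newton}.

\begin{proposition}\label{prop:point}
Let $p=\sum p_\mu x^\mu\in K^{n+1}$, with $p_\mu\in\CC^{n+1}$. Assume that
$P(p)=0$ and $\dd P(p)\neq0$, and let $\ell$ be the leading form. Then
$\prod_{\ell(p_\mu)\neq0}r(\mu)\le B(n,d)$.
\end{proposition}

\begin{proof}
Take exponents $\mu_1<\dots<\mu_g$ with $\ell(p_{\mu_i})\neq0$, and integers
$1\le r_i\le r(\mu_i)$. It is enough to prove that $r_1\cdots r_g\le B(n,d)$. As
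$\CC^*$ is divisible, there are homomorphisms $\chi_i\colon\RR\to\CC^*$ which
are trivial on $\Gamma_{\mu_i}$ and such that $\chi_i(\mu_i)$ has order
$r(\mu_i)$. Consider the products
\[\chi=\chi_1^{a_1}\cdots\chi_g^{a_g},\qquad 0\le a_i<r_i.\]
Each of them acts on $K$ by $x^\mu\mapsto\chi(\mu)x^\mu$. This is an isometric
automorphism which fixes the coefficients of $P$. We show that the zeros
$\chi(p)$ of $P$ are distinct and form a steep set.

Let $t=\ell$, and complete it to a basis $t,w_1,\dots,w_n$ of linear forms over
$\CC$. Condition (a) holds at $p$ by the definition of $\ell$, and it holds at
$\chi(p)$ by applying $\chi$. Let $\chi$ and $\chi'$ be given by sequences
$(a_i)$ which first differ at the index $i$. Then they agree on
$\Gamma_{\mu_i}$ and differ at $\mu_i$. So $\chi(p)-\chi'(p)$ has leading term
$(\chi(\mu_i)-\chi'(\mu_i))\,p_{\mu_i}x^{\mu_i}$. Since
$\ell(p_{\mu_i})\neq0$, condition (b) follows. Proposition~\ref{prop:steep}
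gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:index}]
Passing to a partial derivative does not increase the degree or the support of
$P$, so we may assume that $\dd P(js)\neq0$. For $s=\sum c_\mu x^\mu$ and
$p=js$, we have $p_\mu=c_\mu(1,\delta_\mu,\dots,\delta_\mu^n)$ and
$\ell(p_\mu)=c_\mu I(\delta_\mu)$. The theorem now follows from
Proposition~\ref{prop:point}.

Let $E=\{\mu\in\supp s: I(\delta_\mu)=0\}$. Only finitely many exponents have
$r(\mu)>1$. By transfinite induction, each $\Gamma_\mu$ is generated by $\Gamma$
and those of them which are smaller than $\mu$, and $\Gamma+\ZZ\supp s$ is
generated by $\Gamma$ and all of them. Adjoin to $\Gamma+\ZZ E$, in increasing
order, those which are not in $E$. When $\mu$ is adjoined the group already
contains $\Gamma_\mu$, so the index of this step is at most $r(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
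Again we may assume that $\dd P(js)\neq0$. By Theorem~\ref{thm:main}, $I$ has
$n$ distinct roots of the form $\delta_\mu$. So $\deg I=n$ and, in the
$q$-difference case, $I(0)\neq0$. These properties are preserved when $s$ is
multiplied by an integer power of $x$, so we may assume that $\ord s>0$. A
solution in $\Omega$ of a polynomial equation whose indicial polynomial has
these properties converges on the stated sectors. This is \cite[Theorem 1]{GG}
in the differential case and \cite[Theorem 1]{GGL} in the $q$-difference case,
the two criteria used in \cite{CF}.
\end{proof}

\begin{remark}\label{rem:ddx}
An equation written with $\dd/\dd x$ can be rewritten with the Euler derivative,
keeping its order and degree. All our results apply to it with $\Gamma+\ZZ$ in
place of $\Gamma$. This adjunction of $\ZZ$ cannot be avoided in general, even
for the rational rank (see \S\ref{ex:ddx}). For an autonomous equation, however,
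$\dd s/\dd x$ solves the linearized equation. If $s$ is not constant, the order
of $\dd s/\dd x$ is a root of $I$, and it is not a non-zero exponent of $s$. So
$n-1$ exceptions suffice over $\ZZ$, and $\supp s$ has rational rank at most
$n$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:point} also applies to mixed equations in the
$n+1=(n_1+1)(n_2+1)$ unknowns $(x\,\dd/\dd x)^iy(q^lx)$, where $0\le i\le n_1$
and $0\le l\le n_2$. Then $I(\delta_\mu)$ is replaced by an exponential
polynomial $\sum a_{il}\mu^iq^{l\mu}$. If $\log q$ is real and non-zero, Rolle's
theorem, applied to the real or the imaginary part, shows that it has at most
$n$ real zeros. So Theorem~\ref{thm:main} and Corollary~\ref{cor:index} hold for
these equations too.
\end{remark}

\section{The Newton Polygon and Admissible Polynomials}\label{sec:newton}

In this section $P$ has coefficients in $\Omega$. Given a finite sum $s_0$ and
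$\eta\in\RR$, write
\[P(js_0+x^\eta Y)=x^\lambda\,(F(Y)+\cdots),\]
where $0\neq F\in\CC[Y_0,\dots,Y_n]$ and the dots have coefficients of positive
order. We call $F$ the \emph{initial form} at $(s_0,\eta)$. It collects the
terms on the element of co-slope $\eta$ of the Newton polygon of $P(js_0+y)$,
and this element is a side exactly when $F$ is not homogeneous. The
\emph{characteristic polynomial} is
$\Phi(C)=F(C,\delta_\eta C,\dots,\delta_\eta^nC)$.

A finite sum $\sum c_ix^{\nu_i}$, with $c_i\neq0$ and increasing exponents, is
\emph{admissible} if each $c_i$ is a root of the characteristic polynomial at
$(\sum_{l<i}c_lx^{\nu_l},\nu_i)$. We use two facts about the Newton polygon
process \cite[Corollary 4 and Proposition 2]{CF}.
\begin{enumerate}
\item[(N1)] If $s_0$ is admissible and is not a solution, then the initial form
at $(s_0,\eta)$ is non-homogeneous for some $\eta>\max\supp s_0$.
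\item[(N2)] A series $\sum_{i\geq0}c_ix^{\nu_i}$ all of whose finite truncations
are admissible belongs to $\Omega$ and is a solution.
\end{enumerate}

\begin{theorem}\label{thm:compl}
Every fully ramified admissible sum $s_0$ is a truncation of a solution
$s\in\Omega$ of $P=0$.
\end{theorem}

\begin{proof}
Let $\eta>\max\supp s_0$, and let $F$ be the initial form at $(s_0,\eta)$. Let
$G$ be an irreducible factor of $F$, of multiplicity $m$. Take a general point
$\bar p$ of $\{G=0\}$, and an index $i$ with
$\partial G/\partial Y_i(\bar p)\neq0$. The initial form of
$P^*=\partial^{m-1}P/\partial y_i^{m-1}$ is
$\partial^{m-1}F/\partial Y_i^{m-1}$. It vanishes at $\bar p$, and its
differential there is a non-zero multiple of $\dd G(\bar p)$. By Hensel's lemma,
$P^*$ has a zero $p=js_0+x^\eta(\bar p+\cdots)$, with leading form proportional
to $\dd G(\bar p)$.

The exponents of $s_0$ have the same factors in $p$ as in $s_0$. Since $s_0$ is
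fully ramified, Proposition~\ref{prop:point}, applied to $P^*$, shows that
$\dd G(\bar p)$ vanishes on $n$ of the vectors
$(1,\delta_\mu,\dots,\delta_\mu^n)$ with $\mu\in\supp s_0$. Any $n$ of these
vectors are independent. So the general tangent hyperplanes of $\{G=0\}$ have
finitely many directions, and $\{G=0\}$ is a hyperplane. Thus $G=\ell-c$, where
$\ell$ is linear and the $n$ roots of $\ell(1,T,\dots,T^n)$ are of the form
$\delta_\mu$ with $\mu<\eta$. In particular
$\ell(1,\delta_\eta,\dots,\delta_\eta^n)\neq0$.

If $s_0$ is not a solution, choose $\eta$ as in (N1). Then $c\neq0$ for some
factor $G$, so $\Phi$ has a non-zero root $C$. The sum $s_0+Cx^\eta$ is again
admissible and fully ramified. We repeat the construction. Either it stops at a
solution, or it produces one by (N2).
\end{proof}

\section{Examples}\label{sec:ex}

We construct solutions by the stabilization criterion of \cite{GS}, in the
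following form. Let $\eta>\max\supp s_0$. Suppose that the initial form at
$(s_0,\eta)$ is a linear form $\ell$, and that $I(T)=\ell(1,T,\dots,T^n)$ has no
root $\delta_\mu$ with $\mu>\eta$. Then there is a solution $s\in\Omega$ with
$\ord(s-s_0)>\eta$, with indicial polynomial $I$, and with support in
$\Gamma+\ZZ\supp s_0$. Indeed, after division by a power of $x$, the equation
for $y=s-s_0$ reads $\ell(jy)=Q(jy)$. On the ball $\ord y\geq\eta$, the map
$y\mapsto Q(jy)$ is a contraction with values of order greater than $\eta$. On
series of order greater than $\eta$, the map $y\mapsto\ell(jy)$ is a bijective
isometry. The fixed point theorem applies.

Let $\mathcal{R}(n,d)$ be the largest value of the product in
Theorem~\ref{thm:main}. The first two examples have $\Gamma=\ZZ$ and are valid
for both operators.

\subsection{The exponent $n+1$ is optimal}
Let $n\geq1$, let $d$ be large, and put $N=\lfloor(d-2)/n!\rfloor$. The integers
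$m_i=1+(N-i)\,n!$, $0\le i\le n$, are pairwise coprime and less than $d$. Put
$\mu_i=1/m_i$. Let $z_0,\dots,z_n$ be the linear forms dual to the vectors
$(1,\delta_{\mu_i},\dots,\delta_{\mu_i}^n)$. Choose
$\nu_1,\dots,\nu_n\in(2,3)$ such that $1,\nu_1,\dots,\nu_n$ are linearly
independent over $\QQ$, and set
\[
  I(T)=\prod_{l=1}^n(T-\delta_{\nu_l}),\qquad
  P=\sum_{i=0}^n\frac{I(\delta_{\mu_i})}{m_i}\,z_i\,(x^{-1}z_i^{m_i}-1).
\]
The sum $\sum x^{\mu_i}$ is a solution. The linear part of $P$ there is
$\ell=\sum I(\delta_{\mu_i})z_i$, and $\ell(1,T,\dots,T^n)=I(T)$ by Lagrange
interpolation. The terms of degree $k\geq2$ have coefficients of order at least
$1-k$. So the criterion applies to $s_0=\sum x^{\mu_i}+\sum x^{\nu_l}$ with
$\eta=3$.

The resulting solution has $r(\nu_l)=\infty$ and $r(\mu_i)=m_i$. Hence $n$
exceptions are needed, and
\[\mathcal{R}(n,d)\geq m_0\cdots m_n=(1-o(1))\,d^{\,n+1}.\]
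The exponents generate, modulo $\ZZ$, the group
$\ZZ^n\oplus\ZZ/(m_0\cdots m_n)$. A subgroup of finite index with $n$ generators
is torsion-free, so the same lower bound holds for the index in
Corollary~\ref{cor:index}. In particular $\mathcal{R}(1,d)\sim d^2$.

\subsection{The constant is optimal in order two}
Let $a\geq4$ be even, and put $d=a^2+1$, $b=d-a$, $m=b-2$ and $R=dbm$. The number
$R$ is odd. The polynomial
\[
  H=db\,(Z_0^mZ_1^aZ_2-1)-ad\,(Z_1^bZ_2^a-1)+(a-1)(Z_2^d-1)
\]
has degree $d$. With $Z_i=1+X_i$, the coefficients of $X_1$, $X_2$ and $X_2^2$
vanish, and
\[
  H=R\,X_0+h\,X_2^3+\cdots,\qquad h=a^2(a-1)\,db/6,
\]
where each omitted monomial is divisible by some $X_0X_i$, by some $X_1X_i$, or
by $X_2^4$.

Since $\gcd(ad,a-1)=1$, there are integers with $dbk_1-adk_2+(a-1)k_3=1$. The
system
\[m\mu_0+a\mu_1+\mu_2=k_1,\qquad b\mu_1+a\mu_2=k_2,\qquad d\mu_2=k_3\]
gives $\mu_0=1/R$ and $\mu_1,\mu_2\in R^{-1}\ZZ$. Adding integers to $\mu_1$ and
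$\mu_2$ keeps the three left-hand sides integral. In this way we arrange that
$\mu_1>\mu_0$, that $R(\mu_2-\mu_0)$ is odd, and that $\beta=(\mu_2-\mu_0)/2$ is
as large as we wish. Then $\nu=\mu_2+\beta$ has order $2$ modulo $R^{-1}\ZZ$.
With $z_i$ dual to $(1,\delta_{\mu_i},\delta_{\mu_i}^2)$, the equation
\[P=H(x^{-\mu_0}z_0,\ x^{-\mu_1}z_1,\ x^{-\mu_2}z_2)\]
has coefficients in $\CC[x,x^{-1}]$.

Let $s_0=x^{\mu_0}+x^{\mu_1}+x^{\mu_2}$. At $js_0+x^\nu Y$, the variables $X_0$
and $X_2$ have orders $3\beta$ and $\beta$, and $X_1$ has order greater than
$2\beta$. So the initial form is $Rz_0+hz_2^3$. Neither $z_0$ nor $z_2$ vanishes
at $(1,\delta_\nu,\delta_\nu^2)$, so the characteristic polynomial has a root
$C\neq0$. For small $\varepsilon>0$, the initial form at
$(s_0+Cx^\nu,\nu+\varepsilon)$ is the differential of $Rz_0+hz_2^3$ at
$C(1,\delta_\nu,\delta_\nu^2)$. It gives, up to a constant,
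\[
  I(T)=(T-\delta_{\mu_1})\left(\frac{T-\delta_{\mu_2}}{\delta_\nu-\delta_{\mu_2}}
  -3\,\frac{T-\delta_{\mu_0}}{\delta_\nu-\delta_{\mu_0}}\right).
\]
In the differential case the second factor equals $-2$. In the $q$-difference
case its root is $-\delta_{\mu_2}(q^\beta+2)/(2q^\beta+1)$, whose modulus lies
between $|\delta_{\mu_2}|/3$ and $3|\delta_{\mu_2}|$ for large $\beta$. In both
cases $I(\delta_\mu)\neq0$ for $\mu=\mu_0$ and for all $\mu\geq\nu$.

We obtain a solution in which the factors $r(\mu_0)=R$ and $r(\nu)=2$ both enter
the product of Theorem~\ref{thm:main}. Hence
$\mathcal{R}(2,d)\geq2d(d-a)(d-a-2)$, which exceeds $d^3$ already for $a=6$. The
function $\mathcal{R}(2,\cdot)$ is non-decreasing, and the ratio of consecutive
values of $a^2+1$ tends to $1$. Together with Theorem~\ref{thm:main}, this gives
\[\mathcal{R}(2,d)\sim2d^3.\]

\subsection{The operator $\dd/\dd x$}\label{ex:ddx}
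Let $\lambda_1$ be a real number close to $\sqrt{\pi(\pi-1)}$ and transcendental
over $\QQ(\pi)$. Put $\lambda_2=\pi(\pi-1)/\lambda_1$ and
$c=1-\lambda_1-\lambda_2$, and consider
\[
  y\,\frac{\dd^2y}{\dd x^2}+c\,x^{-\pi}\,\frac{\dd y}{\dd x}
  =(1-\pi)(c-\pi)\,x^{-2\pi}.
\]
The substitution $y=x^{1-\pi}(1+Y)$ gives an equation in the Euler derivative
with constant coefficients and no constant term. The indicial roots of its
linear part are $\nu_i=\lambda_i+\pi-1$. The criterion applies to
$x^{\nu_1}+x^{\nu_2}$, with $\max\nu_i<\eta<2\min\nu_i$, and gives a solution
$y=x^{1-\pi}+x^{\lambda_1}+x^{\lambda_2}+\cdots$. Its support has rational rank
$3$ modulo $\QQ\pi$, although the order is $2$. So for the operator $\dd/\dd x$
the number $1$ must in general be adjoined to the support of the equation, both
here and in \cite[Theorem 1]{CF}.

\end{document}
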